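# Linear response for weakly coupled expanding maps from one secant identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Sélley–Tanzi linear response theorem for self-consistent transfer operators, using only calculus and the contraction principle. The difference quotient of the invariant density is the fixed point of a contraction that still makes sense when the two parameter values coincide. Differentiability, continuity of the derivative and the response formula then follow together. The proof works for $C^3$ data. We also show that for $C^2$ data even uniqueness can fail at arbitrarily weak coupling.

## 1. The theorem

Let $\mathbb T=\mathbb R/\mathbb Z$ and $C^k=C^k(\mathbb T,\mathbb R)$, and let $V^k\subset C^k$ be the subspace of functions with zero mean. A *density* is a nonnegative function with integral $1$. The transfer operator of a local diffeomorphism $F$ of $\mathbb T$ is
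$$P_Fg(x)=\sum_{F(y)=x}\frac{g(y)}{|F'(y)|},\qquad\text{so that}\qquad \int\chi\,P_Fg=\int(\chi\circ F)\,g .$$
It preserves integrals and positivity.

Fix an integer $r\ge3$, an $N$-fold covering $f\in C^r(\mathbb T,\mathbb T)$ with $|f'|>\omega>1$, and $h\in C^r(\mathbb T^2,\mathbb R)$. For small $u\in C^r$ put
$$P=P_f,\qquad Q_u=P_{\mathrm{id}+u},\qquad L_u=PQ_u,\qquad Ag(x)=\int h(x,y)g(y)\,dy .$$
The *self-consistent transfer operator* with coupling strength $t$ is the nonlinear map
$$\mathcal L_t\varphi=L_{tA\varphi}\,\varphi$$
on densities. Sélley and Tanzi [ST] work under the standing hypothesis
$$N\left(\frac{\|f''\|_\infty}{\omega^3}+\frac1{\omega^2}\right)<1.\tag{H}$$

**Theorem.** *There are $\varepsilon>0$, $\kappa<1$ and $C$ such that the following hold for $t\in I=[-\varepsilon,\varepsilon]$.*

**(a)** *$\mathcal L_t$ fixes exactly one Lipschitz density $\rho(t)$. It is strictly positive, and every Lipschitz density $\varphi$ satisfies*
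$$\|\mathcal L_t^n\varphi-\rho(t)\|_\infty\le C\kappa^n\operatorname{Lip}(\varphi-\rho(t))\qquad(n\ge0).$$

**(b)** *$\rho(t)\in C^{r-1}$, and $\rho:I\to C^{r-1}$ is continuous.*

**(c)** *$\rho:I\to C^{r-2}$ is continuously differentiable, and*
$$\partial_t\rho(t)=-(1-P_t+tP\mathcal K_t)^{-1}P\mathcal K_t\,\rho(t).\tag{1}$$
*Here $u(t)=tA\rho(t)$, $P_t=L_{u(t)}$ and $\mathcal K_tg=\big[Q_{u(t)}(\rho(t)\,Ag)\big]'$. The inverse exists on $V^k$ for $1\le k\le r-2$.*

With $\Phi=\mathrm{id}+u(t)$ we have $\mathcal K_tg=\big[(\rho(t)Ag/\Phi')\circ\Phi^{-1}\big]'$, which is the operator in [ST].

The main theorem of [ST] is Theorem 1.2 there; all references are to the arXiv text. It assumes $r=5$ and (H). It asserts that $\rho(t)\in C^3$, that $\rho\in C^1(I,C^1)$, and that (1) holds. All of this is contained in the theorem above.

Section 3 proves our theorem under (H), and so **Section 3 alone is a complete proof of the Sélley–Tanzi theorem**. The two appendices are independent additions. Appendix A removes (H), and Appendix B shows that (a) is false for $r=2$.

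## 2. Previous work, and what is new

Keller [K] proved uniqueness and stability of the invariant density for expanding maps weakly coupled through a scalar mean field. Bálint, Keller, Sélley and Tóth [BKST] proved Lipschitz dependence on $t$ for a discontinuous coupling. I know of four proofs of linear response for such systems.

- **Sélley and Tanzi [ST]** use the Hilbert metric for uniqueness and Schauder's theorem for regularity. They obtain differentiability from a relatively compact invariant set of curves with two controlled $t$-derivatives. The formula comes from contour integrals of resolvents.
- **Galatolo [G]** develops an abstract theory on three nested spaces. For expanding maps with $C^6$ data it gives the response at $t=0$, in $W^{1,1}$.
- **Bahsoun and Liverani [BL]** treat rank-one couplings. They use four compactly nested spaces, a second-order expansion of the transfer operator and an implicit function theorem. Their theory also covers strong coupling and Anosov maps.
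- **Maquera [M]** treats additive couplings on graphons with $C^6$ data, in Sobolev spaces and without (H). This is the closest argument to ours, and it also uses exact integral identities. It imports existence and loss of memory from earlier work. It then establishes a differential with quadratic remainder, Lipschitz stability, differentiability, and regularity of the derivative.

**What is new** is a proof in which one first-order identity, (6) below, gives existence, uniqueness, exponential convergence, $C^1$ dependence and the formula. There is no second-order estimate and no preliminary Lipschitz bound in $t$. There are no cones, compact embeddings, spectral theory or implicit function theorem, and Section 3 quotes no result from dynamics. The proof also needs less smoothness: the conclusions $\rho\in C^1(I,C^1)$ and (1) hold for $C^3$ data instead of $C^5$. The example in Appendix B appears to be new as well.

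The ingredients are classical. Lemma 1 is a Lasota–Yorke estimate, as in [ST], turned into a contraction by weighting the norm in the spirit of [HM]. The integration by parts in Lemma 2 is standard; see [BL, §3]. Identity (6) is a secant form of the differential studied in [CGT]. Differentiating a fixed point through its difference quotients follows Carathéodory's view of the derivative; see [Gl] and [ABD, §7]. For an abstract treatment of fixed points with loss of derivatives, see [S].

## 3. The proof

We use the contraction principle with a parameter. Let $T_p$ be contractions of a nonempty complete metric space with a common constant $\kappa<1$, and suppose that $p\mapsto T_px$ is continuous for each $x$. Then the fixed point $x_p$ is continuous in $p$, because
$$(1-\kappa)\,d(x_p,x_{p_0})\le d(T_px_{p_0},T_{p_0}x_{p_0}).$$

Let $U=\{u\in C^r:\|u\|_{C^r}\le\delta\}$. Here $\delta\le\frac12$ is so small that $|(f\circ(\mathrm{id}+u))'|>\omega$ for all $u\in U$.

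Differentiating along inverse branches gives $(P_Fg)'=P_F\big((g/F')'\big)$. By induction, for $F$ of class $C^r$ and $k<r$,
$$(P_Fg)^{(k)}=P_F\Big(\frac{g^{(k)}}{(F')^k}+\sum_{j<k}c_{jk}\,g^{(j)}\Big),\tag{2}$$
where $c_{jk}$ is a polynomial in $1/F',F'',\dots,F^{(k+1)}$, and $c_{01}=-F''/(F')^2$. This has the following consequence.

> **(R)** For $0\le k<r$, the operators $P$ and $Q_u$ are bounded on $C^k$, uniformly in $u\in U$. The map $(u,g)\mapsto Q_ug$ is continuous from $U\times C^k$ to $C^k$.

For the continuity, note that (2) writes $(Q_ug)^{(k)}$ as a continuous function composed with $(\mathrm{id}+u)^{-1}$. Both vary continuously with $(u,g)$ in the uniform norm, and continuous functions on $\mathbb T$ are uniformly continuous.

### One estimate

**Lemma 1.** *If $\delta$ is small, there are $\theta<1$ and norms $\|\cdot\|_k$ on $V^k$, equivalent to the $C^k$ norms, such that*
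$$\|L_ug\|_k\le\theta\|g\|_k\qquad(u\in U,\ g\in V^k,\ 1\le k\le r-1).$$
*For $k=1$ the norm and the estimate extend to Lipschitz $g$ with zero mean, with $\|g\|_1$ equivalent to $\operatorname{Lip}(g)$.*

*Proof under (H).* A continuous function with zero mean vanishes somewhere. Hence
$$\|g\|_\infty\le\|g'\|_\infty\le\dots\le\|g^{(k)}\|_\infty\qquad(g\in V^k).\tag{3}$$
By (H), for small $\delta$ there is $\sigma<1$ such that every $F=f\circ(\mathrm{id}+u)$ with $u\in U$ satisfies $N(\|F''\|_\infty\omega^{-3}+\omega^{-2})\le\sigma$. The operator $L_u=P_F$ has norm at most $N/\omega$ for the uniform norm. So (2) and (3) give a constant $B$ with
$$\|(L_ug)'\|_\infty\le\sigma\|g'\|_\infty,\qquad 
\|(L_ug)^{(j)}\|_\infty\le\sigma\|g^{(j)}\|_\infty+B\|g^{(j-1)}\|_\infty\quad(2\le j\le k).$$
Take $\|g\|_k=\sum_{j=1}^k\beta^{j-1}\|g^{(j)}\|_\infty$, with $\beta>0$ so small that $\theta=\sigma+\beta B<1$. For Lipschitz $g$, the computation for $k=1$ holds almost everywhere. ∎

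Put $M=(1-\theta)^{-1}\sup_{u\in U}\|L_u1-1\|_{r-1}$, which is finite by (R), and let
$$\mathcal B=\{\text{densities }\psi\in C^{r-1}:\ \|\psi-1\|_{r-1}\le M\}.$$
This is a closed, bounded subset of $C^{r-1}$ containing $1$. Since $L_u\psi-1=L_u(\psi-1)+(L_u1-1)$, every $L_u$ with $u\in U$ maps $\mathcal B$ into itself.

### One identity

The operator $A$ is bounded from $L^1$ to $C^r$. For $u,v\in U$ and $\psi\in\mathcal B$, define a linear operator $S=S_{u,v,\psi}$ by
$$Sg=P\int_0^1\big[Q_{v+\tau(u-v)}(\psi\,Ag)\big]'\,d\tau .\tag{4}$$
By (R), $Sg$ lies in $V^{r-2}$ and depends continuously on $(u,v,\psi)\in U\times U\times\mathcal B$. Also $\|Sg\|_{C^{r-2}}\le C\|g\|_\infty$, with $C$ independent of $(u,v,\psi)$.

Fix $\kappa\in(\theta,1)$. By this bound and Lemma 1, we can choose $\varepsilon$ so small that, for $|t|\le\varepsilon$, we have $tA\varphi\in U$ for every density $\varphi$, and
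$$\|(L_u-tS)g\|_k\le\kappa\|g\|_k\qquad(g\in V^k,\ 1\le k\le r-2)\tag{5}$$
for all $u,v,\psi$. For $k=1$ this includes Lipschitz $g$ with zero mean.

**Lemma 2 (secant identity).** *Let $s,t\in I$, let $\varphi$ be a density and let $\psi\in\mathcal B$. With $u=tA\varphi$, $v=sA\psi$ and $S=S_{u,v,\psi}$,*
$$\mathcal L_t\varphi-\mathcal L_s\psi=(L_u-tS)(\varphi-\psi)-(t-s)\,S\psi.\tag{6}$$

*Proof.* Put $w=u-v=A(t\varphi-s\psi)$. For smooth $\chi$,
$$\frac d{d\tau}\int\chi\,Q_{v+\tau w}\psi
=\frac d{d\tau}\int\chi\big(x+v(x)+\tau w(x)\big)\psi(x)\,dx
=\int\chi'\,Q_{v+\tau w}(\psi w)
=-\int\chi\,\big[Q_{v+\tau w}(\psi w)\big]'.$$
Integrate over $\tau\in[0,1]$. Since $\chi$ is arbitrary, applying $P$ gives
$$(L_u-L_v)\psi=-S(t\varphi-s\psi)=-tS(\varphi-\psi)-(t-s)S\psi .$$
Now add $L_u(\varphi-\psi)$ to both sides. ∎

The derivative in (4) falls on $\psi$, which is bounded in $C^{r-1}$, and on $Ag$, which is as smooth as $h$. It never falls on $g$ itself. This is why (5) loses no derivative.

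### Proof of the theorem

**(a)** Taking $s=t$ in (6) and using (5), we get
$$\|\mathcal L_t\varphi-\mathcal L_t\psi\|_1\le\kappa\|\varphi-\psi\|_1\qquad(\varphi\text{ a Lipschitz density},\ \psi\in\mathcal B).\tag{7}$$
The iterates $\mathcal L_t^n1$ lie in $\mathcal B$, and they are continuous in $t$ by (R). By (7) they converge in $C^1$, uniformly in $t$. The limit $\rho(t)$ is a density, is continuous in $t$ in $C^1$, and is fixed by $\mathcal L_t$ by (R).

Next freeze $u(t)=tA\rho(t)$. By Lemma 1, the linear operator $L_{u(t)}$ is a $\theta$-contraction of $(\mathcal B,\|\cdot\|_{r-1})$. Its fixed point differs from $\rho(t)$ by an element of $V^1$ fixed by $L_{u(t)}$, and this element is $0$ by Lemma 1. Hence $\rho(t)\in\mathcal B$.

So we may take $\psi=\rho(t)$ in (7). This gives uniqueness and exponential convergence. If $\rho(t)$ vanished at a point, it would vanish at all iterated preimages of that point under the expanding map $f\circ(\mathrm{id}+u(t))$. These are dense, so $\rho(t)>0$.

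**(b)** We have just seen that $\rho(t)$ is the fixed point of the contraction $L_{u(t)}$ of $\mathcal B$. The curve $u:I\to U$ is continuous. By (R) and the contraction principle, $\rho:I\to C^{r-1}$ is continuous.

**(c)** For every $(s,t)\in I^2$, *including $s=t$*, put $S_{s,t}=S_{u(t),u(s),\rho(s)}$ and
$$T_{s,t}\,q=(L_{u(t)}-tS_{s,t})\,q-S_{s,t}\,\rho(s),\qquad q\in V^{r-2}.$$
By (5), each $T_{s,t}$ is a $\kappa$-contraction of $V^{r-2}$. By (b), (R) and the continuity of (4), $T_{s,t}q$ is continuous in $(s,t)$ for each $q$. So the fixed point $q(s,t)$ is continuous on all of $I^2$.

For $s\ne t$, take $\varphi=\rho(t)$ and $\psi=\rho(s)$ in (6), and divide by $t-s$. The result says that the difference quotient is fixed by $T_{s,t}$. Therefore
$$\frac{\rho(t)-\rho(s)}{t-s}=q(s,t).$$
Hence $\rho:I\to C^{r-2}$ is differentiable, with the continuous derivative $q(t,t)$.

On the diagonal the integrand in (4) does not depend on $\tau$, so $S_{t,t}=P\mathcal K_t$. The fixed point equation for $q(t,t)$ becomes
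$$(1-P_t+tP\mathcal K_t)\,\partial_t\rho(t)=-P\mathcal K_t\,\rho(t).$$
By (5) and the Neumann series, the operator on the left is invertible on $V^k$ for $1\le k\le r-2$. This proves (1). ∎

## Appendix A. Removing hypothesis (H)

Only the proof of Lemma 1 used (H). To remove it, we quote one classical fact about the uncoupled map [B, Ch. 2; V, Ch. 2]:

> For a $C^2$ expanding circle map, $P$ fixes a strictly positive continuous density $\rho_0$. There are $C$ and $\lambda<1$ such that $\|P^ng\|_\infty\le C\lambda^n\operatorname{Lip}(g)$ for all Lipschitz $g$ with zero mean.

*Proof of Lemma 1 without (H).* Put $|g|_*=\|g/\rho_0\|_\infty$. Positivity gives $|Pg|_*\le|g|_*$ and $|L_ug|_*\le|L_u\rho_0|_*\,|g|_*$. By (R), $|L_u\rho_0|_*\to1$ as $u\to0$.

From now on $g$ has zero mean. Fix $\sigma\in(1/\omega,1)$. For small $\delta$, (2) and (3) give a constant $B$ with
$$|(L_ug)^{(j)}|_*\le\sigma|g^{(j)}|_*+B|g^{(j-1)}|_*\qquad(1\le j\le k).$$
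Let $\eta=(1-\sigma)/3$. Choose $n\ge1$ such that $B|P^ng|_*\le\eta|g'|_*$ for all $g$, and define
$$\|g\|_1=|g'|_*+B\sum_{i=0}^{n-1}|P^ig|_* .$$
The formula $Q_ug(x+u(x))=g(x)/(1+u'(x))$ gives $\|Q_ug-g\|_\infty\le3\delta\|g'\|_\infty$. After decreasing $\delta$, we therefore have $nB|Q_ug-g|_*\le\eta|g'|_*$. Since $|P^iL_ug|_*\le|P^{i+1}g|_*+|Q_ug-g|_*$, it follows that
$$\|L_ug\|_1\le\sigma|g'|_*+B|g|_*+B\sum_{i=1}^{n}|P^ig|_*+\eta|g'|_*\le\|g\|_1-\eta|g'|_* .$$
The norms $\|g\|_1$ and $|g'|_*$ are equivalent. So $\|L_ug\|_1\le\sigma_1\|g\|_1$ for some $\sigma_1\in[\sigma,1)$, and this holds for Lipschitz $g$ too.

Finally take $\|g\|_k=\|g\|_1+\sum_{j=2}^k\beta^{j-1}|g^{(j)}|_*$, with $\beta>0$ so small that $\theta=\sigma_1+\beta B<1$. ∎

## Appendix B. Two derivatives are not enough

The preparatory Theorem 1.1 of [ST] asserts uniqueness and convergence already for $C^2$ data. Their main theorem needs this only for $C^5$ data, which (a) covers. The $C^2$ assertion is false.

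**Proposition.** *There are a $C^2$ expanding map $f$ satisfying (H), a $C^2$ kernel $h$, and a sequence $t_j\to0$ such that each $\mathcal L_{t_j}$ fixes two distinct $C^1$ densities.*

*Proof.* Let $X$ be a small open ball around $1$ in $C^1$. For $b\in X$ put
$$c_b=\int\frac1b,\qquad G_b(y)=\frac1{c_b}\int_0^y\frac1b,\qquad f_b(x)=G_b\big(3G_b^{-1}(x)\big),\qquad \chi_b=\cos(2\pi G_b^{-1}).$$
Then $G_b$ is a $C^2$ diffeomorphism of $\mathbb T$, and $f_b$ and $\chi_b$ depend continuously on $b$ in the $C^2$ topology. If $X$ is small enough, then $c_b\ge\frac12$, $f_b'>2$ and $\|f_b''\|_\infty\le\frac13$. So (H) holds with $N=3$ and $\omega=2$, and its left side is at most $\frac78$.

Let $L_{b,s}$ be the transfer operator of $x\mapsto f_b(x+s)$, for $s\in\mathbb R$. The case $k=1$ of (2) and of the proof of Lemma 1 needs only two derivatives. It shows that $L_{b,s}$ is a $\frac78$-contraction of the set of $C^1$ densities, and that $L_{b,s}\varphi\in C^1$ is continuous in $(b,s)$ for each $\varphi\in C^1$. Hence its fixed point $\rho_{b,s}$ is continuous in $(b,s)$, and so is
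$$m_b(s)=\int\chi_b\,\rho_{b,s}.$$
We have $\rho_{b,0}=(G_b^{-1})'$. Thus $m_b(0)=0$ and $\rho_{b,0}\circ G_b=c_b\,b$.

*Step 1: the slope of $m_b$ for smooth $b$.* Let $b\in X$ be $C^\infty$, and write $\rho=\rho_{b,0}$ and $P=L_{b,0}$. The quotient $q=(\rho_{b,s}-\rho)/s\in V^1$ satisfies
$$q=L_{b,s}\,q+P\,\frac{\rho(\cdot-s)-\rho}{s}.$$
As $s\to0$, the last term tends to $-P\rho'$ in $C^1$. By the contraction principle, $q\to-\sum_{n\ge1}P^n\rho'$. Substituting $x=G_b(y)$, we obtain
$$m_b'(0)=-\sum_{n\ge1}\int(\chi_b\circ f_b^n)\,\rho'=-c_b\,\ell(b'),\qquad\text{where}\quad \ell(w)=\sum_{n\ge1}\int\cos(2\pi3^ny)\,w(y)\,dy .$$

*Step 2: $\ell$ is unbounded in the uniform norm.* We use a classical Riesz product:
$$w_n(y)=\operatorname{Im}\prod_{j=1}^n\Big(1+\frac i{\sqrt n}\cos(2\pi3^jy)\Big).$$
It satisfies $\|w_n\|_\infty\le(1+1/n)^{n/2}\le\sqrt e$. The frequencies $\sum_{j=1}^n e_j3^j$ with $e_j\in\{-1,0,1\}$ are distinct and smaller than $3^{n+1}$ in absolute value. Expanding the product therefore gives $\int w_n=0$ and $\ell(w_n)=\sqrt n/2$.

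*Step 3: for some $b\in X$, the ratio $m_b(s)/s$ is unbounded.* Otherwise $X$ is the union of the relatively closed sets
$$\{b\in X:\ |m_b(s)|\le K|s|\text{ for all }s\},\qquad K\in\mathbb N.$$
By Baire's theorem one of them contains a $C^1$ ball, whose centre we may take to be smooth. By Step 1, $|\ell(b')|\le2K$ for all smooth $b$ in this ball. By linearity, $|\ell(w)|\le C\|w\|_\infty$ for all smooth $w$ with zero mean. This contradicts Step 2.

*Step 4: two fixed densities.* Fix $b$ as in Step 3, and choose $s_j\ne0$ with $|m_b(s_j)|>j|s_j|$. Put
$$f=f_b,\qquad h(x,y)=\chi_b(y),\qquad t_j=s_j/m_b(s_j)\to0 .$$
Then $\mathcal L_t\varphi=L_{b,s}\varphi$ with $s=t\int\chi_b\varphi$. So $\mathcal L_t$ fixes $\rho_{b,s}$ whenever $s=t\,m_b(s)$. Hence $\mathcal L_{t_j}$ fixes both $\rho_{b,0}$ and $\rho_{b,s_j}$. These are distinct, because $m_b(s_j)\ne0=m_b(0)$. ∎
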